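\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\vP}{\boldsymbol{P}}
\DeclareMathOperator{\sgn}{sign}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Voting without Coarse Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With three or more candidates, no good voting rule is strategy-proof, even if voters believe that the other ballots are i.i.d. Leung, Lui and Pass escaped this impossibility by confining beliefs to a finite grid. We show that the grid is not needed. For every closed set of beliefs whose majority relations are transitive, we construct a rule that is exactly strategy-proof in large elections and elects the Condorcet winner with probability tending to one. This covers the standard random utility and spatial models, with arbitrary uncertainty about their parameters. It is a special case of a characterization of the majority-based rules that can be made strategy-proof, in terms of how they respond when ties are broken. For beliefs with i.i.d.\ noise, a simple knockout tournament works with polynomially many voters. These results assume, as Leung, Lui and Pass do, a minimum gap between a voter's utilities. For Plackett--Luce beliefs we remove that assumption too.
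\end{abstract}

\section{Introduction}

A basic aim in the design of elections is that voters should have no reason to lie. By the theorem of Gibbard and Satterthwaite \cite{Gib73,Sat75}, a deterministic rule with at least three possible winners achieves this only if it is a dictatorship. Randomization helps little \cite{Gib77}. Neither does uncertainty: McLennan \cite{McL11} showed that if an anonymous, Pareto efficient rule is strategy-proof for every voter who believes that the other ballots are i.i.d., then it is random dictatorship. The same holds approximately under a very weak form of unanimity \cite{LLP14,LLP15}.

Leung, Lui and Pass \cite{LLP14} found a way out. They assumed that beliefs are \emph{coarse}, meaning that all probabilities are multiples of a common number that is at least $\alpha$, and that each voter's utilities are at least $\alpha$ apart. They then built good rules that are exactly strategy-proof for $\mathrm{poly}(1/\alpha)$ or more voters. Coarseness leaves only finitely many beliefs, so in a large election every race is expected to be either a dead heat or a landslide.

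The usual statistical models of an electorate are different. Random utility models \cite{APX12}, the Mallows model and spatial models are continuous families. Whatever the number $n$ of voters, they contain beliefs under which several candidates are within $\sqrt n$ votes of one another without being tied. These are the elections in which a lie is most likely to matter.

\paragraph{Can beliefs vary continuously?} We show that they can. Call a rule \emph{large-scale strategy-proof} w.r.t.\ a set $K$ of i.i.d.\ beliefs if, for every utility gap $\alpha$ and all large $n$, no voter with a belief in $K$ gains anything by lying. The threshold on $n$ must be the same for all of $K$. Call a rule \emph{asymptotically Condorcet-consistent} if, in every i.i.d.\ electorate, a candidate who is expected to win all pairwise majority votes is elected with probability tending to one.

\begin{theorem}[Informal]\label{inf:trans}
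Let $K$ be a closed set of beliefs, under each of which the expected majority relation is transitive. Some anonymous, asymptotically Condorcet-consistent rule is large-scale strategy-proof w.r.t.\ $K$.
\end{theorem}

The guarantee passes to all mixtures of beliefs in $K$. Truthful voting is therefore a Bayes--Nash equilibrium for every common prior on $K$, including the smooth priors that express doubt about the state of the race. The rule need not know the prior.

Theorem \ref{inf:trans} does not follow from the familiar fact that majority rule is strategy-proof on profiles with a Condorcet winner. Only the \emph{expected} majorities are transitive. The realized ones can form a cycle with constant probability, and a lie can create a cycle. Indeed, without closedness the statement is false.

\begin{theorem}[Informal]
No asymptotically Condorcet-consistent rule is large-scale strategy-proof w.r.t.\ all beliefs whose majority relation is a linear order, or even w.r.t.\ the strongly stochastically transitive ones.
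\end{theorem}

\paragraph{What separates the two cases?} The answer lies in the ties. Say that $K$ has a \emph{transition} from a majority relation $R$ to another one $R'$ if a belief in $K$ with relation $R$ is a limit of beliefs in $K$ with relation $R'$. Then $R'$ arises from $R$ by breaking some ties. A rule that depends only on the majority relation \emph{respects} the transition if every voter who agrees with the way those ties were broken weakly prefers the new outcome.

\begin{theorem}[Informal]\label{inf:char}
If a majority-based rule respects all transitions of a closed set $K$, then it is the limit of a rule that is large-scale strategy-proof w.r.t.\ $K$. If it fails to respect some transition, then this conclusion is false for a line segment of beliefs having only that transition.
\end{theorem}

A finite set has no transitions, which explains why coarseness works.

\paragraph{A simple rule with a polynomial rate.} Theorem \ref{inf:char} does not bound the number of voters. We obtain a polynomial bound for a class of beliefs that contains all coarse beliefs, all Mallows beliefs, and all random utility beliefs with i.i.d.\ noise of any continuous distribution.

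\begin{theorem}[Informal]
For every $0<\delta<1/2$, a randomized knockout tournament is anonymous, neutral and monotone, and is exactly strategy-proof w.r.t.\ this class with polynomially many voters. Except with exponentially small probability, it elects any candidate who beats every rival by $2n^{1/2+\delta}$ votes. This margin cannot be reduced to $O(\sqrt n)$.
\end{theorem}

\paragraph{Removing the utility gap.} The gap is needed for that class of beliefs. For the Plackett--Luce model, neither the gap nor a large electorate is needed for truthfulness.

\begin{theorem}[Informal]
Some anonymous, asymptotically Condorcet-consistent rule is strategy-proof for every number of voters, every Plackett--Luce belief and every utility function.
\end{theorem}

\subsection{Our Construction}

The rules of \cite{LLP14} make each voter believe that she almost surely cannot affect which candidates are eliminated. Our beliefs can move continuously between states with different winners, so a voter must sometimes have influence. We arrange that this influence is harmless.

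\paragraph{Step 1: Reducing incentives to derivatives.} Let the winning lottery be a smooth function of the pairwise margins. Suppose that, near $K$, raising the margin of $a$ over $b$ does essentially nothing but move probability from $b$ to $a$. Then every pair that a liar inverts costs her utility. As in \cite{BP11,LLP14}, a small chance of running a strictly truthful ``punishing'' rule absorbs the errors.

\paragraph{Step 2: Separating the scales.} The condition in Step 1 survives if each margin is passed through an increasing function. We choose a function that varies so slowly that only the order of magnitude of a margin matters. It moves $K$ close to a finite union of simplices, whose edges come from the transitions of $K$.

\paragraph{Step 3: Gluing.} On each simplex, a rule that respects the transitions extends to an affine map with the required derivatives. We join these maps by logarithmic cutoffs, which disturb the derivatives arbitrarily little.

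\medskip
The knockout tournament separates scales directly, by making each round noisier than the one before. A match is in doubt only if its two candidates are nearly tied. Later rounds can then hardly tell them apart, so a vote in that match shifts probability essentially between those two. The Plackett--Luce rule is algebraic. We add a polynomial that vanishes on the model and cancels the harmful derivatives exactly, much as in the debiasing of statistical estimators \cite{CCD18}.

\paragraph{Discussion.} Our results are asymptotic, and the exponent in our polynomial bound is larger than that of \cite{LLP14}. We measure the quality of a rule by Condorcet consistency, and we do not claim approximate Pareto efficiency on every profile. The converse in Theorem \ref{inf:char} identifies the transitions that are safe in \emph{every} closed set. It does not say that each particular set with an unsafe transition is hopeless.

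\subsection{Other Related Work}

Besides \cite{LLP14}, the closest work is that of N\'u\~nez and Pivato \cite{NP19}. They approximate arbitrary rules by truthful randomized ones in large populations, under assumptions on beliefs that make pivotal votes negligible. Carroll \cite{Car13} and Azevedo and Budish \cite{AB19} allow rich sets of i.i.d.\ beliefs, but ask only that the gain from lying tend to zero. Majumdar and Sen \cite{MS04} obtain exact truthfulness for the uniform prior, and dictatorship for deterministic rules under generic independent priors. See \cite{KMR24} for randomized rules tailored to a prior, and \cite{BMS15} for beliefs that are positively correlated with the voter's own preference. Campbell and Kelly \cite{CK03} and Brandt, Lederer and Tausch \cite{BLT23} restrict the profiles themselves to have a Condorcet winner, whereas we allow all profiles and all lies. Lederer \cite{Led25} shows that restricting utilities alone does not reconcile strategy-proofness with Condorcet consistency for four or more candidates.

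\subsection{Outline of Paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:pos} presents the general framework, its applications and the two special rules. Section \ref{sec:neg} gives the impossibility results. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Fix a set $\C$ of $m\ge3$ candidates, and let $\P$ be the set of strict orderings of $\C$. A \emph{voting rule} is a map $v:\P^*\to\Delta(\C)$ from profiles to lotteries. We view lotteries as vectors, and $e_a$ is the lottery that elects $a$. A rule is \emph{anonymous} if it ignores the order of the voters, and \emph{neutral} if it commutes with renaming the candidates. It is \emph{monotone} if moving a candidate up in one ballot never lowers that candidate's probability.

A \emph{utility function} is an injective $u\in[0,1]^\C$. It is \emph{$\alpha$-coarse} if any two of its values differ by at least $\alpha$. Let $U_\alpha(a,b)$ be the set of $\alpha$-coarse $u$ with $u(a)>u(b)$.

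A \emph{belief} is a distribution $\phi\in\Delta(\P)$. Its \emph{margins} are
\[x_{ab}(\phi)=\Pr_\phi[a\text{ is above }b]-\Pr_\phi[b\text{ is above }a].\]
The margins $x(\vP)$ of a profile are those of its empirical distribution. Margins form an antisymmetric matrix in the \emph{cube} $\|x\|_\infty\le1$. We write $\partial_{ab}$ for the derivative in the direction that raises $x_{ab}$ and lowers $x_{ba}$ at unit speed.

A \emph{majority relation} is an antisymmetric matrix $R$ with entries in $\{-1,0,1\}$, and $R(\phi)=\sgn x(\phi)$. We say that $a$ \emph{beats} $b$ if $R_{ab}=1$ and \emph{ties} $b$ if $R_{ab}=0$. The relation is \emph{transitive} if ``beats or ties'' is transitive. A \emph{Condorcet winner} beats all other candidates.

A \emph{majoritarian rule} is a map $p$ from majority relations to lotteries. It is \emph{Condorcet-consistent} if $p(R)=e_a$ whenever $a$ is a Condorcet winner. An example is \emph{Copeland's rule}, which picks uniformly among the maximizers of $\sum_bR_{ab}$. A voting rule $v$ \emph{converges to $p$ at $\phi$} if $\E_{\vP\sim\phi^n}[v(\vP)]\to p(R(\phi))$. It is \emph{asymptotically Condorcet-consistent} if this expectation tends to $e_a$ whenever $R(\phi)$ has a Condorcet winner $a$.

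\subsection{Strategy-Proofness with respect to a Set of Beliefs}

\begin{definition}
A rule $v$ is \emph{strategy-proof for $(n,\phi,u)$} if, for every voter $i\le n$ and every $P'\in\P$,
\[\E[u\cdot v(\vP_{-i},P)]\ge\E[u\cdot v(\vP_{-i},P')],\]
where $P$ is the ordering induced by $u$ and $\vP_{-i}\sim\phi^{n-1}$. It is \emph{large-scale strategy-proof w.r.t.\ $K$} if for every $\alpha>0$ there is an $n_0$ such that this holds for all $n\ge n_0$, all $\phi\in K$ and all $\alpha$-coarse $u$.
\end{definition}

This is the notion of \cite{LLP14}, except that we discuss the size of $n_0$ separately. The inequality is continuous in $\phi$, so it extends from $K$ to its closure. By averaging, it also holds for a voter who first draws $\phi$ from any distribution on $K$.

\begin{lemma}\label{lem:deriv}
Let $n\ge2$, $0<\gamma\le1$ and $\rho\ge4/n$ satisfy $m^2e^{-n\rho^2/16}\le\gamma/n$. Let $B$ be the set of $y$ in the cube with $\|y-x(\phi)\|_\infty\le\rho$. Suppose $f$ is continuously differentiable, $v(\vP)=f(x(\vP))$ whenever $x(\vP)\in B$, and
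\[u\cdot\partial_{ab}f\ge\gamma\quad\text{on $B$, for all $a\ne b$ and $u\in U_\alpha(a,b)$.}\]
Then $v$ is strategy-proof for $(n,\phi,u)$ for all $\alpha$-coarse $u$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, the margins of $\vP_{-i}$ are within $\rho/2$ of $x(\phi)$ except with probability $\beta\le m^2e^{-n\rho^2/16}\le\min\{\gamma/n,1/2\}$. When they are, the truthful and untruthful profiles both have margins in the convex set $B$. Passing from the lie to the truth raises $x_{ab}$ by $2/n$ for each pair with $u(a)>u(b)$ that the lie inverts, and changes no other pair. So the truth gains at least $2\gamma/n$. Its expected gain is at least $(1-\beta)2\gamma/n-\beta\ge0$.
\end{proof}

The proof also applies when the other ballots are independent but not identically distributed, with $\phi$ their average distribution. The same extension therefore holds for Theorem \ref{thm:main}(1) and Theorem \ref{thm:ko}(3) below.

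In terms of margins, the punishing rule of \cite{LLP14} is $\pi(x)_a=\sum_{b\ne a}(1+x_{ab})/(m(m-1))$. It satisfies $u\cdot\partial_{ab}\pi\ge\alpha/m^2$ for all $u\in U_\alpha(a,b)$.

\section{Large-Scale Strategy-Proof Voting w.r.t.\ Closed Sets of Beliefs}\label{sec:pos}

\subsection{Our General Framework}\label{sec:frame}

Write $R<R'$ if $R\ne R'$ and $R'$ agrees with $R$ on all nonzero entries of $R$. An ordered pair $(a,b)$ is then \emph{new} if $R_{ab}=0$ and $R'_{ab}=1$.

\begin{definition}
A pair $R<R'$ is a \emph{transition} of a closed set $K$ if some $\phi\in K$ with $R(\phi)=R$ is a limit of beliefs in $K$ with majority relation $R'$. A majoritarian rule $p$ \emph{respects} $R<R'$ if $u\cdot p(R')\ge u\cdot p(R)$ for every utility function $u$ such that $u(a)>u(b)$ for all new pairs $(a,b)$.
\end{definition}

If the new pairs contain a directed cycle, the condition is empty. Otherwise, by Farkas' lemma, it says that
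\begin{equation}\label{eq:cone}
p(R')-p(R)\ \text{ is a nonnegative combination of the vectors $e_a-e_b$ with $(a,b)$ new.}
\end{equation}

\begin{theorem}[General framework]\label{thm:main}
Let $p$ be a majoritarian rule.
\begin{enumerate}
\item Let $K_1,K_2,\dots$ be closed sets of beliefs, all of whose transitions $p$ respects. Then there is an anonymous rule that converges to $p$ at every belief and is large-scale strategy-proof w.r.t.\ each $K_j$.
\item Suppose $p$ does not respect $R<R'$. Then there is a line segment $K$ of beliefs, whose only transition is $R<R'$, such that no rule converges to $p$ on $K$ and is large-scale strategy-proof w.r.t.\ $K$.
\end{enumerate}
\end{theorem}

Part 2 is proved in Section \ref{sec:neg}. Part 1 rests on two lemmas. A \emph{chain} of $K$ is a sequence $R^0<\dots<R^j$ in which consecutive terms form transitions of $K$. Any single majority relation counts as a chain. Let $Y_K$ be the union of the convex hulls of the finitely many chains. Functions on $\R$ are applied to matrices entry by entry.

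\begin{lemma}[Separating scales]\label{lem:scales}
For every closed $K$ and all $\eta,\tau>0$, there is a smooth, odd, nondecreasing $h:\R\to[-1,1]$ that vanishes near $0$ and equals $1$ on $[\tau,\infty)$, such that $h(x(\phi))$ is within $\eta$ of $Y_K$ for all $\phi\in K$.
\end{lemma}

\begin{lemma}[Gluing]\label{lem:glue}
Let $Y$ be the union of nonempty compact convex sets $Y_1,\dots,Y_N$ in a Euclidean space. Let $\Lambda:Y\to\R^\C$ be Lipschitz and agree on each $Y_i$ with an affine map $\ell_i$. For every $\eps>0$ there are continuously differentiable $\theta_i\ge0$ with sum $1$ such that $F=\sum_i\theta_i\ell_i$ satisfies
\[\|F-\Lambda\|\le\eps\quad\text{and}\quad\Big\|DF-\sum_i\theta_iD\ell_i\Big\|\le\eps\quad\text{on }Y.\]
\end{lemma}

The proofs of these lemmas and of part 1 are in Appendix \ref{app:frame}.

\subsection{Examples of the Framework}

\begin{corollary}\label{cor:trans}
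Let $K_1,K_2,\dots$ be closed sets, each of which is finite or contains only beliefs with transitive majority relations. Some anonymous rule converges to Copeland's rule at every belief and is large-scale strategy-proof w.r.t.\ each $K_j$.
\end{corollary}

\begin{proof}
Finite sets have no transitions. Let $R<R'$ be transitive, with top indifference classes $T$ and $T'$. Copeland's rule is uniform on $T$ and on $T'$, respectively. We have $T'\subseteq T$, and every pair in $T'\times(T\setminus T')$ is new. A utility function that agrees with the new pairs thus has at least as large an average on $T'$ as on $T$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}[Gaussian random utilities]
Voters rank candidates by a vector drawn from $N(\theta,\Sigma)$, where $\Sigma$ is positive definite. Here $R_{ab}=\sgn(\theta_a-\theta_b)$, which is transitive.
\end{example}

\begin{example}[Spatial voting]
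The candidates occupy distinct points $z_a\in\R^d$. Voters rank them by distance from an ideal point drawn from $N(\theta,\Sigma)$. Here $a$ beats $b$ exactly when $z_a$ is closer to $\theta$ than $z_b$ is, which is again transitive.
\end{example}

In both examples the belief is continuous in all the parameters, and the parameter space is exhausted by a sequence of compact sets. There are also only finitely many $\alpha$-coarse beliefs for each $\alpha$. So \emph{one} rule is large-scale strategy-proof w.r.t.\ every compact family of parameters in either model, and w.r.t.\ the $\alpha$-coarse beliefs for every $\alpha$.

\subsection{Achieving a Polynomial Rate via a Knockout Tournament}\label{sec:ko}

\begin{definition}
A belief is \emph{$L$-Lipschitz} if $|x_{ac}-x_{bc}|\le L|x_{ab}|$ for all distinct $a,b,c$ with $x_{ab}\ne0$.
\end{definition}

Thus nearly tied candidates fare nearly alike against everyone else. This is a relative of substitutability \cite{TR69} and of the stochastic triangle inequality \cite{YBKJ12}, but it requires no transitivity and it exempts exact ties.

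\begin{lemma}\label{lem:models}
\begin{enumerate}
\item Every $\alpha$-coarse belief is $(2/\alpha)$-Lipschitz.
\item Suppose voters rank candidates by $\theta_a+\xi_a$, where $\theta\in\R^\C$ and the $\xi_a$ are i.i.d.\ with any atomless distribution. The resulting belief is $6$-Lipschitz.
\item Every Mallows belief is $2m^2$-Lipschitz. (It gives an ordering probability proportional to $\omega^k$, where $0<\omega\le1$ and $k$ counts inversions relative to a reference ordering.)
\end{enumerate}
\end{lemma}

\begin{example}[Soft knockout]
Fix $0<\delta<1/2$ and a binary tree with $m$ leaves and height $r=\lceil\log_2m\rceil$. The \emph{round} of an internal node is its height. With $\sigma(z)=1/(1+e^{-z})$, put
\[M=n^{\delta/(2r)},\qquad t_k=\frac{M^{2k-1}}{\sqrt n},\qquad q=e^{-M/4},\qquad s(z)=\frac{\sigma(z-M)+\sigma(z+M)}2 .\]
Note that $s(z)+s(-z)=1$. On a profile with margins $x$, the rule $v_{ko}$ runs $\pi(x)$ with probability $q$. Otherwise it does the following.
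\begin{description}
\item[Stage 1:] Place the candidates on the leaves in uniformly random order.
\item[Stage 2:] Play the tournament. When $a$ meets $b$ in round $k$, let $a$ advance with probability $s(x_{ab}/t_k)$, independently of other matches.
\end{description}
\end{example}

So a clear lead decides a match and a very small lead gives a coin toss. The lead that counts as clear grows with each round.

\begin{theorem}\label{thm:ko}
The rule $v_{ko}$ has the following properties.
\begin{enumerate}
\item It is anonymous, neutral and monotone.
\item On every profile in which all margins of $a$ are at least $2n^{\delta-1/2}$, it elects $a$ with probability at least $1-(r+1)e^{-M/4}$.
\item There is a constant $C=C(m,\delta)$ such that, for all $L\ge1$, $0<\alpha\le1$ and $n\ge(CL/\alpha)^{2r/\delta}$, it is strategy-proof for $(n,\phi,u)$ whenever $\phi$ is $L$-Lipschitz and $u$ is $\alpha$-coarse.
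\end{enumerate}
\end{theorem}

See Appendix \ref{app:ko} for the proofs of Lemma \ref{lem:models} and Theorem \ref{thm:ko}. The rule depends on neither $L$ nor $\alpha$. Unlike the elimination rules of \cite{LLP14}, it is monotone.

\subsection{Achieving Strategy-Proofness for All Utility Functions}\label{sec:pl}

A \emph{Plackett--Luce belief} assigns positive weights to the candidates. It builds an ordering from the top, choosing each remaining candidate with probability proportional to its weight.

\begin{theorem}\label{thm:pl}
There is an anonymous, asymptotically Condorcet-consistent rule that is strategy-proof for $(n,\phi,u)$ for every $n$, every Plackett--Luce belief $\phi$ and every utility function $u$.
\end{theorem}

In the language of \cite{MS04}, a single rule is ordinally Bayesian incentive compatible for all Plackett--Luce priors. See Appendix \ref{app:pl} for the proof.

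\section{Impossibility of Strategy-Proofness w.r.t.\ Larger Sets of Beliefs}\label{sec:neg}

The results of this section do not assume anonymity. Fix an ordering of $\C$. Let $Q_{ab}$ rank $a$ first, $b$ second and the rest in the fixed order. For an antisymmetric matrix $x$, put
\[\phi[x]=\text{uniform}+\sum_{\{a,b\}}\frac{x_{ab}}2\big(\mathbf 1_{Q_{ab}}-\mathbf 1_{Q_{ba}}\big).\]
If $\|x\|_\infty\le\mu:=2/m!$, this is a belief with margins $x$. Given a rule $v$, let $G_n(x)=\E_{\vP\sim\phi[x]^n}[v(\vP)]$, which is a polynomial in $x$. The next lemma is an approximate form of the pairwise responsiveness used in \cite{Gib77,McL11}.

\begin{lemma}\label{lem:local}
Let $\alpha\le1/(2m)$, and let $v$ be strategy-proof for $(n,\phi[x],u)$ for all $\alpha$-coarse $u$. Put $d=\partial_{ab}G_n(x)$ and $\lambda=(d_a-d_b)/2$. Then $\lambda\ge0$ and $\|d-\lambda(e_a-e_b)\|_1\le8m^2\alpha\lambda$.
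\end{lemma}

See Appendix \ref{app:neg} for the proof. Integrating along a segment gives the following.

\begin{lemma}\label{lem:seg}
Let $v$ be large-scale strategy-proof w.r.t.\ the segment from $\phi[x]$ to $\phi[x']$. Let $u$ be a utility function with $u(a)>u(b)$ whenever $x'_{ab}>x_{ab}$. Then $u\cdot G_n(x')\ge u\cdot G_n(x)$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $\alpha\le1/(2m)$ such that $8m^2\alpha$ is less than every gap between values of $u$. For large $n$, Lemma \ref{lem:local} gives $u\cdot\partial_{ab}G_n\ge\lambda(u(a)-u(b)-8m^2\alpha)\ge0$ on the segment, whenever $x'_{ab}>x_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $K$ be the segment from $\phi[\mu R]$ to $\phi[\mu R']$. Its first point has majority relation $R$ and all its other points have $R'$. The margins that increase along it are those of the new pairs. If a rule as in the statement existed, Lemma \ref{lem:seg} with $n\to\infty$ would show that $p$ respects $R<R'$.
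\end{proof}

The two parts of Theorem \ref{thm:main} reduce the existence of good rules to a finite system of linear constraints.

\begin{corollary}
For any set $\mathcal T$ of majority relations, the following are equivalent.
\begin{enumerate}
\item For every closed set $K$ of beliefs with majority relations in $\mathcal T$, some asymptotically Condorcet-consistent rule is large-scale strategy-proof w.r.t.\ $K$.
\item Some Condorcet-consistent majoritarian rule respects all pairs $R<R'$ in $\mathcal T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main}(1) shows that 2 implies 1. Conversely, apply 1 to the union of the segments from $\phi[\mu R]$ to $\phi[\mu R']$ over all $R<R'$ in $\mathcal T$. Pass to a subsequence along which $G_n(\mu R)$ converges for every majority relation $R$, and call the limit $p(R)$. This rule is Condorcet-consistent, and it respects the required pairs by Lemma \ref{lem:seg}.
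\end{proof}

Call a belief \emph{strongly transitive} if it has no ties and $x_{ac}\ge\max\{x_{ab},x_{bc}\}$ whenever $x_{ab},x_{bc}>0$. The next theorem shows that closedness is needed in Corollary \ref{cor:trans}. It also shows that the exponent $1/2$ in the margin and the utility gap are needed in Theorem \ref{thm:ko}.

\begin{theorem}\label{thm:neg}
\begin{enumerate}
\item No asymptotically Condorcet-consistent rule is large-scale strategy-proof w.r.t.\ the strongly transitive beliefs.
\item Let $v$ be large-scale strategy-proof w.r.t.\ the $4$-Lipschitz beliefs, and let $B>0$. For every large $n$ there is a profile in which some candidate has all margins at least $B/\sqrt n$ but wins with probability less than $1-1/(2m)$.
\item No asymptotically Condorcet-consistent rule is strategy-proof, for all large $n$, for all $4$-Lipschitz beliefs and all utility functions.
\end{enumerate}
\end{theorem}

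See Appendix \ref{app:neg} for the proof. Part 3 is a local variant of McLennan's theorem.

\begin{thebibliography}{YBKJ12}\small
\bibitem[AB19]{AB19} E. Azevedo and E. Budish, \emph{Strategy-proofness in the large}, Rev. Econ. Stud. 86 (2019).
\bibitem[APX12]{APX12} H. Azari Soufiani, D. Parkes and L. Xia, \emph{Random utility theory for social choice}, arXiv:1211.2476.
\bibitem[AY95]{AY95} N. Alon and R. Yuster, \emph{The 123 theorem and its extensions}, J. Combin. Theory Ser. A 72 (1995).
\bibitem[BLT23]{BLT23} F. Brandt, P. Lederer and S. Tausch, \emph{Strategyproof social decision schemes on super Condorcet domains}, arXiv:2302.12140.
\bibitem[BMS15]{BMS15} M. Bhargava, D. Majumdar and A. Sen, \emph{Incentive-compatible voting rules with positively correlated beliefs}, Theor. Econ. 10 (2015).
\bibitem[BP11]{BP11} E. Birrell and R. Pass, \emph{Approximately strategy-proof voting}, IJCAI 2011.
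\bibitem[Car13]{Car13} G. Carroll, \emph{A quantitative approach to incentives: application to voting rules}, working paper, 2013.
\bibitem[CCD18]{CCD18} V. Chernozhukov et al., \emph{Double/debiased machine learning for treatment and structural parameters}, Econom. J. 21 (2018).
\bibitem[CK03]{CK03} D. Campbell and J. Kelly, \emph{A strategy-proofness characterization of majority rule}, Econ. Theory 22 (2003).
\bibitem[Gib73]{Gib73} A. Gibbard, \emph{Manipulation of voting schemes: a general result}, Econometrica 41 (1973).
\bibitem[Gib77]{Gib77} A. Gibbard, \emph{Manipulation of schemes that mix voting with chance}, Econometrica 45 (1977).
\bibitem[Hoe48]{Hoe48} W. Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. 19 (1948).
\bibitem[KMR24]{KMR24} M. Karmokar, D. Majumdar and S. Roy, \emph{Some further results on random OBIC rules}, Math. Social Sci. (2024).
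\bibitem[Led25]{Led25} P. Lederer, \emph{Strategyproof randomized social choice for restricted sets of utility functions}, arXiv:2508.16195.
\bibitem[LLP14]{LLP14} S. Leung, E. Lui and R. Pass, \emph{Voting with coarse beliefs}, arXiv:1405.5827.
\bibitem[LLP15]{LLP15} S. Leung, E. Lui and R. Pass, \emph{Stronger impossibility results for strategy-proof voting with i.i.d.\ beliefs}, arXiv:1504.02514.
\bibitem[Lov83]{Lov83} L. Lov\'asz, \emph{Submodular functions and convexity}, in Mathematical Programming: The State of the Art, 1983.
\bibitem[McL11]{McL11} A. McLennan, \emph{Manipulation in elections with uncertain preferences}, J. Math. Econ. 47 (2011).
\bibitem[MS04]{MS04} D. Majumdar and A. Sen, \emph{Ordinally Bayesian incentive compatible voting rules}, Econometrica 72 (2004).
\bibitem[NP19]{NP19} M. N\'u\~nez and M. Pivato, \emph{Truth-revealing voting rules for large populations}, Games Econ. Behav. 113 (2019).
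\bibitem[Sat75]{Sat75} M. Satterthwaite, \emph{Strategy-proofness and Arrow's conditions}, J. Econ. Theory 10 (1975).
\bibitem[TR69]{TR69} A. Tversky and J. E. Russo, \emph{Substitutability and similarity in binary choices}, J. Math. Psych. 6 (1969).
\bibitem[YBKJ12]{YBKJ12} Y. Yue, J. Broder, R. Kleinberg and T. Joachims, \emph{The $K$-armed dueling bandits problem}, J. Comput. Syst. Sci. 78 (2012).
\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:frame}}\label{app:frame}

For a matrix $y$ and $s\ge0$, let $y^{[s]}$ be the majority relation with entries $\sgn y_{ab}$ where $|y_{ab}|>s$, and $0$ elsewhere.

\begin{proof}[Proof of Lemma \ref{lem:scales}]
Let $X=\{x(\phi):\phi\in K\}$, a compact set. Let $X_R$ be the closure of $\{x\in X:\sgn x=R\}$. Fix an integer $N>m^2\max\{1,1/\eta\}$ and put $s_0=\tau$. Given $s_{j-1}$, choose $0<s_j<s_{j-1}/8$ with the following property.
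\begin{quote}
$(*_j)$ For every $R$ and $z\in X_R$, there is $z'\in X_R$ with $\|z'-z\|_\infty\le s_{j-1}/4$ such that $z'_{ab}=0$ whenever $|z_{ab}|\le2s_j$.
\end{quote}
Such a choice exists. Otherwise, take counterexamples $z$ for a sequence of values of $s_j$ tending to $0$. Pass to a convergent subsequence with the same $R$ and the same set of small entries. Its limit serves as $z'$ for all late terms, a contradiction.

Fix $x\in X$. Call $j\in\{1,\dots,N\}$ \emph{clear} if no $|x_{ab}|$ lies in $(s_j,s_{j-1}]$. At most $\binom m2$ indices are not clear.

Let $i<j$ be clear, and put $R=x^{[s_i]}$ and $R'=x^{[s_j]}$. We claim that $R=R'$ or $R<R'$ is a transition. Apply $(*_j)$ to $x\in X_{\sgn x}$ to obtain $z'\in X$. Entries of $x$ of size at most $s_j$ become zero. The others exceed $s_{j-1}$ in size and keep their signs. So $\sgn z'=R'$, and $z'\in X_{R'}$.

Moreover $\|z'-x\|_\infty\le s_i/4$. Hence $|z'_{ab}|\le2s_i$ where $R_{ab}=0$, and elsewhere $|z'_{ab}|>s_{i-1}/2$ with $\sgn z'_{ab}=R_{ab}$. Applying $(*_i)$ to $z'$ gives $z''\in X_{R'}$ with $\sgn z''=R$. So there are beliefs in $K$ with relation $R'$ whose margins tend to $z''$. Any limit point of these beliefs lies in $K$ and has relation $R$. This proves the claim.

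It follows that the average of $x^{[s_j]}$ over the clear $j$ lies in $Y_K$. Let $h_j$ be smooth, odd and nondecreasing, equal to $0$ on $[0,s_j]$ and to $1$ on $[s_{j-1},\infty)$. Put $h=\frac1N\sum_{j=1}^Nh_j$. For clear $j$ we have $h_j(x)=x^{[s_j]}$. So $h(x)$ is within $2\binom m2/N<\eta$ of that average in every entry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
We use induction on $N$; the case $N=1$ is trivial. Let $d$ be the Euclidean distance to $Y_1$. Since $Y_1$ is convex, $d$ is continuously differentiable outside $Y_1$, with gradient of length $1$. The map $\ell_1-\Lambda$ is Lipschitz and vanishes on $Y_1$, so $\|\ell_1-\Lambda\|\le Cd$ on $Y$ for some $C$.

Fix $\eta>0$. Since $\int_0^\eta dt/t$ diverges, there are $\eta'\in(0,\eta)$ and a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\eta']$, $\chi=0$ on $[\eta,\infty)$ and $|\chi'(t)|\le\eta/t$. Let $\tilde F$ be given by the induction hypothesis for $Y_2,\dots,Y_N$ with error $\eta'$. Put
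\[\theta_1=\chi(d),\qquad F=\theta_1\ell_1+(1-\theta_1)\tilde F.\]
Near $Y_1$ we have $F=\ell_1$. At any other point of $Y$ the estimates for $\tilde F$ hold. So $\|F-\Lambda\|\le(C+1)\eta$, and
\[DF=\theta_1D\ell_1+(1-\theta_1)D\tilde F+(\ell_1-\tilde F)\otimes\nabla\theta_1 .\]
The last term vanishes unless $d\ge\eta'$, and then its norm is at most $(Cd+\eta')\eta/d\le(C+1)\eta$. The total error in the derivative is at most $(C+2)\eta$. Take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We build one rule for each integer $k\ge1$ and then let $k$ grow slowly with $n$. Fix $k$, and put
\[K=K_1\cup\dots\cup K_k,\qquad \alpha=\tau=\frac1k,\qquad q=\frac1{2k},\qquad\eps=\frac{q\alpha}{4m^2}.\]
Since the $K_j$ are closed, every transition of $K$ is a transition of some $K_j$. So $p$ respects it.

\emph{Affine pieces.} For each transition $R<R'$ we can write
\[p(R')-p(R)=\sum_{(a,b)\text{ new}}z_{ab},\]
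where each $z_{ab}\in\R^\C$ has coordinate sum $0$ and $u\cdot z_{ab}\ge0$ for all $u\in U_\alpha(a,b)$. If the new pairs are acyclic, this follows from \eqref{eq:cone}. Otherwise, take a directed cycle of new pairs, put $z_{ab}=A(e_a-e_b)$ on it, and put $z_{ab}=0$ elsewhere. These vectors sum to zero. Now add $p(R')-p(R)$ to one vector on the cycle. The inequalities hold if $A\ge1/\alpha$.

In a chain $R^0<\dots<R^j$, each unordered pair is new at most once. Define $\ell(y)=p(R^0)+\sum y_{ab}z_{ab}$, summing over the new pairs of all steps. Then $\ell(R^i)=p(R^i)$ for each $i$, and the coordinates of $\ell$ sum to $1$. Also
\begin{equation}\label{eq:aff}
u\cdot\partial_{ab}\ell\ge0\quad\text{for all $a\ne b$ and }u\in U_\alpha(a,b).
\end{equation}
For the reverse of a new pair, this follows by replacing $u$ with $1-u$.

Let $\Lambda(y)=\int_0^1p(y^{[s]})\,ds$, a signed version of the Lov\'asz extension \cite{Lov83}. It is Lipschitz, because $y^{[s]}\ne\tilde y^{[s]}$ only on a set of $s$ of measure at most $\|y-\tilde y\|_1$. If $y=\sum_i\lambda_iR^i$ lies in the convex hull of the chain, then $y^{[s]}=R^i$ for $\sum_{l>i}\lambda_l\le s<\sum_{l\ge i}\lambda_l$. So $\Lambda(y)=\sum_i\lambda_ip(R^i)=\ell(y)$.

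\emph{Gluing.} Apply Lemma \ref{lem:glue} to $Y_K$ with a small enough error, and use \eqref{eq:aff}. We obtain a continuously differentiable $F$, with coordinate sum $1$, such that $\|F(R)-p(R)\|_1\le\eps$ for every majority relation $R$. On some open neighborhood $W$ of $Y_K$ it satisfies
\[F_c\ge-2\eps\ \text{ for all }c,\qquad u\cdot\partial_{ab}F\ge-2\eps\ \text{ for all $a\ne b$ and }u\in U_\alpha(a,b).\]
By Lemma \ref{lem:scales}, choose $h$ with $h(x(\phi))\in W$ for all $\phi\in K$. By compactness, there is $\rho>0$ such that $h(y)\in W$ whenever $\|y-x(\phi)\|_\infty\le\rho$ for some $\phi\in K$. Shrink $\rho$ so that $\rho\le\tau$ and $h$ vanishes on $[-\rho,\rho]$. Define
\[f(y)=(1-2q)F(h(y))+q\,\pi(h(y))+q\,\pi(y/2).\]
Let $v_k(\vP)$ be the lottery nearest to $f(x(\vP))$ in Euclidean distance.

\emph{Incentives.} Let $y$ in the cube be within $\rho$ of $x(\phi)$ for some $\phi\in K$. Every coordinate of $f(y)$ is at least $q/(2m)-2\eps>0$, so $f(y)$ is already a lottery. For $u\in U_\alpha(a,b)$,
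\[u\cdot\partial_{ab}f(y)\ge h'(y_{ab})\Big(\frac{q\alpha}{m^2}-2\eps\Big)+\frac{q\alpha}{2m^2}\ge\frac{q\alpha}{2m^2}.\]
By Lemma \ref{lem:deriv}, there is $n_k$ such that $v_k$ is strategy-proof for all $n\ge n_k$, all $\phi\in K$ and all $\alpha$-coarse $u$. Enlarge $n_k$ so that $n_k>n_{k-1}$ and so that, for every belief $\phi$ and $n\ge n_k$, a profile drawn from $\phi^n$ has margins within $\rho$ of $x(\phi)$ with probability at least $1-1/k$.

Let $v$ equal $v_k$ for $n_k\le n<n_{k+1}$, and the uniform lottery for $n<n_1$. Then $v$ is anonymous and large-scale strategy-proof w.r.t.\ each $K_j$.

\emph{Convergence.} Fix any belief $\phi$. Let $k$ be so large that all nonzero margins of $\phi$ have size at least $2/k$. Then $h(y)=R(\phi)$ for all $y$ within $\rho$ of $x(\phi)$, so $f(y)$ is within $O(1/k)$ of $p(R(\phi))$. Projecting onto $\Delta(\C)$ does not increase this distance. Hence $v$ converges to $p$ at $\phi$.
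\end{proof}

\section{Proofs for Section \ref{sec:ko}}\label{app:ko}

\begin{proof}[Proof of Lemma \ref{lem:models}]
For part 1, every nonzero margin has size at least $\alpha$, and $|x_{ac}-x_{bc}|\le2$.

Part 2 uses a standard partition argument; compare \cite{AY95}. Let $d=\theta_a-\theta_b>0$, and let $Z=\xi-\xi'$ be the difference of two independent noise variables. Then $x_{ab}=\Pr[|Z|<d]$, and $x_{ac}-x_{bc}=2\Pr[Z\in I]$ for an interval $I$ of length $d$. Put $\beta_j=\Pr[jd\le\xi<(j+1)d]$. Then $\Pr[|Z|<d]\ge\sum_j\beta_j^2$. There is an integer $l$ such that, if $\xi'$ is in cell $j$ and $Z\in I$, then $\xi$ is in cell $j+l$, $j+l+1$ or $j+l+2$. By Cauchy--Schwarz, $\Pr[Z\in I]\le3\sum_j\beta_j^2$.

For part 3, let $a$ be above $b$ in the reference ordering, and put $N=\binom m2$. Exchanging $a$ and $b$ in an ordering that has $a$ above $b$ adds between $1$ and $N$ inversions. Therefore
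\[\frac{1-\omega}2\le\frac{1-\omega}{1+\omega}\le x_{ab}\le\frac{1-\omega^N}{1+\omega^N}\le N(1-\omega).\]
This holds for all such pairs, so $|x_{ac}-x_{bc}|\le2N(1-\omega)\le4N|x_{ab}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ko}]
Anonymity and neutrality are clear. For a fixed placement, the possible opponents of $a$ are the winners of disjoint subtrees that do not contain $a$. Their distributions do not depend on the margins of $a$. Since $s$ is increasing, the probability that $a$ wins is increasing in those margins, as is $\pi_a$. This proves part 1.

For part 2, note that $2n^{\delta-1/2}=2Mt_r$. So $a$ loses any given match with probability at most $1-s(2M)\le e^{-M}$, and plays at most $r$ matches.

For part 3, put $\eta=3L/M$ and $\gamma=q\alpha/(2m^2)$. We have $n=M^{2r/\delta}$ and $M\ge CL/\alpha$. So for large $C$,
\begin{equation}\label{eq:par}
M\ge4,\qquad4\eta r\le\alpha/2,\qquad2r\sqrt n\,e^{-M/2}\le\gamma,\qquad m^2e^{-M^2/16}\le\gamma/n .
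\end{equation}
We use two properties of $s$, both inherited from $\sigma$:
\begin{equation}\label{eq:s}
0\le s'(z)\le s(z),\qquad s'(z)\le e^{-||z|-M|}.
\end{equation}
Let $\phi$ be $L$-Lipschitz, let $x=x(\phi)$, and fix $y$ in the cube with $\|y-x\|_\infty\le t_1$. Call a pair $\{a,b\}$ \emph{critical in round $k$} if $Mt_k/2\le|y_{ab}|\le3Mt_k/2$. For such a pair $x_{ab}\ne0$, since $Mt_k/2>t_1$. Hence, for all $c\notin\{a,b\}$,
\begin{equation}\label{eq:close}
|y_{ac}-y_{bc}|\le L(3Mt_k/2+t_1)+2t_1\le3LMt_k=\eta t_{k+1}.
\end{equation}

Fix a utility function $u$, a placement, and a node in round $k$. Let the later matches on its path to the root be in rounds $k_1<\dots<k_J$, where $J<r$. Condition on the opponents $c_1,\dots,c_J$ who arrive at these matches from the other subtrees. For a candidate $a\notin\{c_j,\dots,c_J\}$, put
\[w_j(a)=s(y_{ac_j}/t_{k_j}),\qquad\kappa_j(a)=\prod_{i\ge j}w_i(a).\]
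Let $V_j(a)$ be the expected utility of the final winner if $a$ enters the $j$th of these matches. Thus $V_{J+1}=u$, $\kappa_{J+1}=1$, and
\[V_j(a)=w_j(a)V_{j+1}(a)+(1-w_j(a))V_{j+1}(c_j).\]
Call two such candidates $a,b$ \emph{$j$-close} if $|y_{ac_i}-y_{bc_i}|\le\eta t_{k_i}$ for all $i\ge j$. Define
\[E_j(a,b)=V_j(a)-V_j(b)-\kappa_j(b)\big(u(a)-u(b)\big).\]

\begin{claim}\label{cl:ko}
If $a$ and $b$ are $j$-close, then $|E_j(a,b)|\le4\eta(J+1-j)\kappa_j(b)+\zeta_j$, where $\zeta_{J+1}=0$ and $\zeta_j=(1+4\eta)\zeta_{j+1}+e^{-M/2}$.
\end{claim}

We prove the claim by downward induction. It is trivial for $j=J+1$. For $j\le J$, the recursion for $V_j$ gives
\begin{equation}\label{eq:rec}
E_j(a,b)=w_j(b)E_{j+1}(a,b)+\big(w_j(a)-w_j(b)\big)\big(V_{j+1}(a)-V_{j+1}(c_j)\big).
\end{equation}
By induction, the first term has size at most $4\eta(J-j)\kappa_j(b)+\zeta_{j+1}$. For the second there are two cases.

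Suppose $\{b,c_j\}$ is not critical in round $k_j$. By \eqref{eq:s}, we have $|w_j(a)-w_j(b)|\le\eta e^{\eta-M/2}\le e^{-M/2}$. So the second term has size at most $e^{-M/2}$.

Suppose $\{b,c_j\}$ is critical in round $k_j$. By \eqref{eq:close}, $c_j$ and $b$ are $(j+1)$-close. We have
\[V_{j+1}(a)-V_{j+1}(c_j)=\kappa_{j+1}(b)\big(u(a)-u(c_j)\big)+E_{j+1}(a,b)-E_{j+1}(c_j,b).\]
By induction and $4\eta r\le1/2$, this has size at most $2\kappa_{j+1}(b)+2\zeta_{j+1}$. By \eqref{eq:s}, $\log s$ is $1$-Lipschitz, so $|w_j(a)-w_j(b)|\le2\eta w_j(b)$. The second term of \eqref{eq:rec} therefore has size at most $4\eta\kappa_j(b)+4\eta\zeta_{j+1}$. This proves Claim \ref{cl:ko}. Note that $\zeta_1\le re^{4\eta r}e^{-M/2}\le2re^{-M/2}$.

Now let $u\in U_\alpha(a,b)$, and let $f(y)$ be the lottery produced by the tournament with a fixed placement. Candidates $a$ and $b$ can meet at only one node, say in round $k$. The margin $y_{ab}$ affects no other match. The later opponents are independent of the play below that node. Hence
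\[u\cdot\partial_{ab}f(y)=\Pr[a\text{ meets }b]\cdot\frac{s'(y_{ab}/t_k)}{t_k}\cdot\E\big[V_1(a)-V_1(b)\big],\]
where the expectation is over $c_1,\dots,c_J$. If $\{a,b\}$ is not critical in round $k$, then $s'(y_{ab}/t_k)\le e^{-M/2}$. If it is critical, then $a$ and $b$ are $1$-close by \eqref{eq:close}, and the claim gives
\[V_1(a)-V_1(b)\ge(\alpha-4\eta r)\kappa_1(b)-\zeta_1\ge-2re^{-M/2}.\]
Since $1/t_k\le\sqrt n$ and $s'\le1$, in both cases $u\cdot\partial_{ab}f(y)\ge-2r\sqrt n\,e^{-M/2}\ge-\gamma$.

Average over placements and mix with the punishing rule. The resulting derivative is at least $q\alpha/m^2-\gamma=\gamma$. By \eqref{eq:par}, Lemma \ref{lem:deriv} applies with $\rho=t_1=M/\sqrt n$.
\end{proof}

\section{Proof for Section \ref{sec:pl}}\label{app:pl}

\begin{proof}[Proof of Theorem \ref{thm:pl}]
For any belief $\phi$, let $\tau_a$ be the probability that $a$ is ranked first, and let $y_{ab}$ be the probability that $a$ is above $b$. Both are linear in $\phi$. Put
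\[r_{ab}=\tau_by_{ab}-\tau_ay_{ba}=-r_{ba}.\]
Under a Plackett--Luce belief, $\tau$ is the vector of normalized weights and $y_{ab}=\tau_a/(\tau_a+\tau_b)$. So all the $r_{ab}$ vanish. Fix an integer $k\ge2$ and put $\eps=1/k$.

\emph{A polynomial that favors the leader.} Let $Z=\sum_a\tau_a^k\in[m^{1-k},1]$, let $\nu_a=\tau_a^k/Z$, and let $B=(1-Z)^T$ for a large integer $T$. Define
\[g(\tau)=(1-\eps)\big[(1-B)\nu+B\tau\big]+\eps\tau .\]
This is a lottery. It is a polynomial in $\tau$, because $Z$ divides $1-B$.

Write $\tau_a=e^{\theta_a}/\sum_ce^{\theta_c}$. For $a\ne b$ we have $\partial\tau_a/\partial\theta_b=-\tau_a\tau_b$, $\partial\nu_a/\partial\theta_b=-k\nu_a\nu_b$ and $\partial Z/\partial\theta_b=kZ(\nu_b-\tau_b)$. Hence $\partial g_a/\partial\theta_b=-\tau_a\tau_bw_{ab}$, where
\[w_{ab}=\eps+(1-\eps)\Big[B+\frac{k(1-B)(\tau_a\tau_b)^{k-1}}{Z^2}-TkZ(1-Z)^{T-1}\Big(1-\frac{\tau_a^{k-1}}Z\Big)\Big(1-\frac{\tau_b^{k-1}}Z\Big)\Big].\]
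This is symmetric in $a$ and $b$. It is a polynomial in $\tau$, because $Z^2$ divides $1-B-TZ(1-Z)^{T-1}$. Since $\tau_a^{k-1}/Z\le1/\max_c\tau_c\le m$, the last term in the bracket has size at most $Tkm^2(1-m^{1-k})^{T-1}$. Choose $T$ so that this is at most $\eps$. Then $w_{ab}\ge0$ and $B\le\eps$.

Adding a constant to all the $\theta_a$ does not change $g$, so the rows of its Jacobian sum to zero. At every positive $\tau$ we therefore have
\begin{equation}\label{eq:dg}
dg=\sum_{\{a,b\}}w_{ab}\,(\tau_b\,d\tau_a-\tau_a\,d\tau_b)(e_a-e_b).
\end{equation}

\emph{Cancelling the harmful derivatives.} Define the polynomial
\[H_0(\phi)=g(\tau)+\sum_{\{a,b\}}w_{ab}\,(\tau_a+\tau_b)\,r_{ab}\,(e_a-e_b).\]
At a Plackett--Luce belief, $r_{ab}=0$ and
\[(\tau_a+\tau_b)\,dr_{ab}=(\tau_a+\tau_b)^2dy_{ab}-(\tau_b\,d\tau_a-\tau_a\,d\tau_b).\]
Together with \eqref{eq:dg}, this shows that at such a belief, in every direction tangent to $\Delta(\P)$,
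\begin{equation}\label{eq:dH}
dH_0=\sum_{\{a,b\}}w_{ab}\,(\tau_a+\tau_b)^2\,dy_{ab}\,(e_a-e_b).
\end{equation}

\emph{Making it a lottery.} Let $S=m^{-2}\sum_{\{a,b\}}r_{ab}^2\in[0,1)$. Where $S=0$, the vector $H_0=g(\tau)$ is a lottery. By compactness, there is $s_0\in(0,\eps)$ such that all coordinates of $H_0$ are at least $-\eps/(2m)$ where $S\le s_0$. Put $\lambda=(1-S)^N$, with $N$ so large that $\lambda\|H_0\|_1\le\eps/(2m)$ and $\lambda\le\eps$ where $S\ge s_0$. Let $H_1(\phi)$ be the expected outcome of Copeland's rule on $k$ independent ballots from $\phi$. The polynomial
\[H=\frac\eps m\mathbf 1+(1-\eps)\big[\lambda H_0+(1-\lambda)H_1\big]\]
has coordinate sum $1$, and all its coordinates are at least $\eps/(2m)$ on $\Delta(\P)$. At a Plackett--Luce belief we have $\lambda=1$ and $d\lambda=0$, so $dH=(1-\eps)dH_0$.

\emph{The rule.} Each monomial in $\phi$ is the probability of an event about finitely many independent ballots. So $H(\phi)=\E_{\phi^D}[\kappa]$ for some $D$ and some $\kappa:\P^D\to\R^\C$. We may take $\kappa$ to have coordinate sum $1$, by redefining one coordinate. Let $v_k(\vP)$ be the average of $\kappa$ over all ordered $D$-tuples of distinct voters, which is a $U$-statistic \cite{Hoe48}. It differs by $O(1/n)$ from the value of $H$ at the empirical distribution of $\vP$. So there is $n_k$ such that $v_k$ is an anonymous voting rule for $n\ge n_k$. Moreover, $\E_{\phi^n}[v_k]=H(\phi)$ exactly.

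Differentiate this identity in the direction $\mathbf 1_P-\mathbf 1_{P'}$, where $P$ is induced by $u$, at a Plackett--Luce belief. By \eqref{eq:dH},
\[n\,\E\big[u\cdot v_k(\vP_{-i},P)-u\cdot v_k(\vP_{-i},P')\big]=(1-\eps)\sum w_{ab}(\tau_a+\tau_b)^2\big(u(a)-u(b)\big)\ge0.\]
The sum is over the pairs that $P$ ranks as $a$ above $b$ and that $P'$ inverts. Take the $n_k$ increasing. Use $v_k$ for $n_k\le n<n_{k+1}$, and the uniform lottery for $n<n_2$. This rule is strategy-proof as required.

Finally, let $\phi$ be any belief with a Condorcet winner $a$. If $S(\phi)>0$, then $H(\phi)=H_1(\phi)+O(1/k)$ for large $k$, and this tends to $e_a$. If $S(\phi)=0$, then $\tau_b=\tau_ay_{ba}/y_{ab}$ for all $b\ne a$, so $\tau_a$ is the unique largest entry of $\tau$. Then $H(\phi)=\nu+O(1/k)$, which also tends to $e_a$.
\end{proof}

\section{Proofs for Section \ref{sec:neg}}\label{app:neg}

\begin{proof}[Proof of Lemma \ref{lem:local}]
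We have $\partial_{ab}G_n=\frac12\sum_i\E[v(\vP_{-i},Q_{ab})-v(\vP_{-i},Q_{ba})]$. The vectors that satisfy the conclusion form a convex cone, so it suffices to treat one summand. Call it $d$, and put $\lambda=(d_a-d_b)/2$.

Let $w$ assign $(m-1)/m$ to both $a$ and $b$. Let it assign $(m-2)/m,\dots,1/m$ to the other candidates in the fixed order. Take $c\notin\{a,b\}$, and let $w'$ be either of $w\pm e_c/(4m)$. The utility functions $w'+\frac\alpha2(e_a-e_b)$ and $w'-\frac\alpha2(e_a-e_b)$ are $\alpha$-coarse, and they induce $Q_{ab}$ and $Q_{ba}$. Strategy-proofness gives
\[w'\cdot d+\alpha\lambda\ge0\ge w'\cdot d-\alpha\lambda.\]
So $\lambda\ge0$ and $|w'\cdot d|\le\alpha\lambda$. Comparing the two choices of $w'$ yields $|d_c|\le4m\alpha\lambda$. The entries of $d-\lambda(e_a-e_b)$ at $a$ and $b$ both equal $-\frac12\sum_{c\ne a,b}d_c$. Summing the absolute values of all entries gives the bound.
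\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
\emph{Part 1.} Suppose such a rule exists. Take $a,b,c$ to be the first three candidates in the fixed order. Let $\langle i,j,k\rangle$ be the matrix with $(x_{ab},x_{bc},x_{ac})=\mu(i,j,k)$, in which every other pair has margin $\mu$ in favor of the earlier candidate. If $0<i,j\le k\le1$, the corresponding belief is strongly transitive. By closure, the rule is large-scale strategy-proof w.r.t.\ the beliefs with $0\le i,j\le k\le1$, and w.r.t.\ those obtained by permuting the roles of $a,b,c$. Consider
\[O=\langle0,0,0\rangle,\qquad A=\langle0,0,1\rangle,\qquad A'=\langle1,0,1\rangle,\qquad T=\langle0,1,1\rangle .\]
Pass to a subsequence along which $G_n$ converges at these points and their permuted versions, and call the limit $g$. By Lemma \ref{lem:seg} and Farkas' lemma, raising only $x_{ab}$ along an allowed segment changes $g$ by a nonnegative multiple of $e_a-e_b$. The same holds for the other pairs.

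At $A'$, candidate $a$ is the Condorcet winner, so $g(A')=e_a$. The segment from $A$ to $A'$ changes only $x_{ab}$, so $g(A)$ is supported on $\{a,b\}$. The segment from $A$ to $T$ raises only $x_{bc}$. It can only move probability from $c$ to $b$, and $c$ has none. So $g(T)=g(A)$. The segment from $O$ to $A$ changes only $x_{ac}$, so $g_b(A)=g_b(O)$.

Thus $g(T)$ is supported on $\{a,b\}$, and $g_b(T)=g_b(O)$. Exchanging the roles of $a$ and $b$ fixes both $O$ and $T$, so also $g_a(T)=g_a(O)$. Hence $g_a(O)+g_b(O)=1$. The same argument applies to $\{a,c\}$ and to $\{b,c\}$. Adding the three equations gives $g_a(O)+g_b(O)+g_c(O)=3/2$, which is impossible.

\emph{Part 2.} Suppose the conclusion fails for infinitely many $n$, and restrict to those $n$. Put $H_n(z)=G_n(z/\sqrt n)$, viewed as a polynomial in complex $z$. Write $m!\,\phi[z]=1+\psi_z$. Here $\psi_z$ is linear in $z$ and has mean zero under the uniform distribution on $\P$. Taking expectations under that distribution, for every candidate $c$ we get
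\[|H_n(z)_c|\le\big(\E|1+\psi_z/\sqrt n|\big)^n\le\big(1+\E|\psi_z|^2/n\big)^{n/2}\le e^{\E|\psi_z|^2/2}.\]
By Montel's theorem, a subsequence converges locally uniformly, together with its derivatives, to an entire function $H$.

Let $W$ be the open set of real antisymmetric $z$ whose off-diagonal entries all have size in $(1,2)$. For $z\in W$ and large $n$, the belief $\phi[z/\sqrt n]$ is $4$-Lipschitz. Apply Lemma \ref{lem:local}, let $n\to\infty$, and then let $\alpha\to0$. This gives $\partial_{ab}H_c=0$ on $W$ for all $c\notin\{a,b\}$. By analyticity the same holds everywhere. So $H_c$ depends only on the margins that involve $c$.

Take a majority relation $R$ with no ties and no Condorcet winner. For each $c$, choose a candidate who beats $c$, and form $R^c$ by making that candidate beat everyone. The entries involving $c$ are unchanged. For $A>B$, our assumption and Hoeffding's inequality give
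\[H_c(AR)=H_c(AR^c)\le\frac1{2m}+me^{-(A-B)^2/2}.\]
For large $A$ this is less than $1/m$ for every $c$. But the coordinates of $H$ sum to $1$, a contradiction.

\emph{Part 3.} Fix a large $n$ and let $\alpha\to0$ in Lemma \ref{lem:local}. For $c\notin\{a,b\}$, the polynomial $\partial_{ab}(G_n)_c$ vanishes on the open set $\frac\mu2W$, and hence everywhere. With $R$ and $R^c$ as above, $G_n(\mu R)_c=G_n(\mu R^c)_c$. By asymptotic Condorcet consistency, this tends to $0$ for every $c$. Again this contradicts the fact that the coordinates sum to $1$.
\end{proof}

\end{document}
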